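\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pP}{{}^{p}\!P}
\newcommand{\pM}{{}^{p}\!M}
\newcommand{\pc}{{}^{p}c}
\newcommand{\pb}{{}^{p}\!\beta}

\title{Pattern avoidance and the size of the singularities of Schubert
varieties for the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the classes of permutations, closed under taking patterns, on
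which the Kazhdan--Lusztig polynomials of $\Sn_n$ are bounded by a power of
$n!$. They are the classes that omit one of the permutations
$(m+1,\dots,2m,1,\dots,m)$.

For a single forbidden pattern of length $r$ we find the exact power. It is
$r-2$ for the identity and $r-3$ for the other cyclic rotations of the
identity. For every remaining pattern the growth is faster than any power of
$n!$. The same holds for parity sheaves in every characteristic. Both the upper
and the lower bounds come from evaluating dual canonical bases on planar
networks.
\end{abstract}

\section*{Introduction}

This paper is concerned with how large the singularities of a Schubert variety
for $GL_n(\C)$ can be, and with how this depends on the patterns contained in
its permutation. The generic singularities were described by A.~Cortez
\cite{Cor} and by L.~Manivel \cite{Man}. We consider arbitrary points, and we
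measure a singularity by the dimension of its local intersection cohomology.
Earlier work is discussed at the end of this introduction.

For $w\in\Sn_n$, let $X_w$ be the Schubert variety in the variety of complete
flags. For $v\le w$, the value $P_{v,w}(1)$ of the Kazhdan--Lusztig polynomial
is the total dimension of the local intersection cohomology of $X_w$ at the
point $e_v$. It is also a composition multiplicity of a Verma module. With
coefficients in a field of characteristic $p\ge0$, we write $\pP_{v,w}(1)$ for
the total dimension of the stalk at $e_v$ of the indecomposable parity sheaf
supported on $X_w$. For $p=0$ this is $P_{v,w}(1)$. Given a pattern $\pi$, put
\[
\pM_\pi(n)=\max\{\pP_{v,w}(1)\mid v,w\in\Sn_n,\ w\text{ avoids }\pi\}.
\]

The answer is governed by the permutations
\[
z_{i,j}=(j+1,\dots,j+i,\ 1,\dots,j),\qquad z_m=z_{m,m}.
\]
We call the $z_{i,j}$, for $i,j\ge0$, the \emph{rotations}; they include the
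identity. Thus $z_2=3412$, and the permutations avoiding $z_2$ are the
covexillary ones. We prove the following.

\begin{mainthm}
Let $\pi\in\Sn_r$ with $r\ge3$. As $n\to\infty$, and uniformly in $p\ge 0$:
\begin{itemize}
\item[(a)] if $\pi$ is the identity, then $\pM_\pi(n)=(n!)^{\,r-2+o(1)}$;
\item[(b)] if $\pi$ is any other rotation, then $\pM_\pi(n)=(n!)^{\,r-3+o(1)}$;
\item[(c)] if $\pi$ is not a rotation, then
$\pM_\pi(n)\ge\exp(c\,n^{4/3}/\log^2n)$, with $c>0$ an absolute constant.
\end{itemize}
\end{mainthm}

A \emph{class} is a set of permutations closed under taking patterns. Call it
\emph{polynomially bounded in characteristic $p$} if there is a constant $C$
such that $\pP_{v,w}(1)\le(n!)^C$ for all $n$, all $w\in\Sn_n$ in the class and
all $v$.

\begin{maincor}
A class is polynomially bounded if and only if it omits one of the $z_m$. In
particular, this property does not depend on the characteristic, and the
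rotations form the unique minimal class that fails to have it.
\end{maincor}

The proof uses planar networks in two ways. If $w$ avoids a rotation, we show
that the element of the dual basis indexed by $w$ does not vanish on a certain
network with few paths, and this gives the upper bounds (section~2). For the
lower bounds we turn families of paths into composition factors. After
multiplication by a fixed product of minors, the weight of each path becomes a
product of minors. The multiplier is recovered once a whole family has been
used, so the operation can be repeated at no further cost (section~3). The
theorem is deduced in section~4 from two propositions on particular networks,
which are proved in section~5. We do not determine the growth in case~(c), and
we do not claim that the exponent $4/3$ is optimal.

The proof of (c) gives an explicit family: $P_{e,z_m}(1)$ grows faster than any
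power of $(2m)!$ (Theorem~\ref{zm}). Yet every generic singularity of $X_{z_m}$
is the quadratic cone of dimension $3$, the smallest in the list of \cite{Cor}
(Remark~\ref{generic}).

Pattern avoidance characterizes the permutations with $P_{e,w}(1)=1$, by the
theorem of V.~Lakshmibai and B.~Sandhya \cite{LS}, and those with
$P_{e,w}(1)\le2$, by work of A.~Woo, S.~Billey and J.~Weed \cite{Woo}. Billey
and T.~Braden showed that $P_{e,w}(1)$ is monotone for pattern containment
\cite{BB}. The covexillary case has been well understood since A.~Lascoux
computed its polynomials \cite{Las}; see also \cite{covex}. For arbitrary
permutations, P.~Polo showed that every polynomial with nonnegative integer
coefficients and constant term $1$ occurs for $n$ large \cite{Polo}, and the
Bott--Samelson resolution gives $P_{v,w}(1)\le2^{\ell(w)}$. A.~Lacabanne,
D.~Tubbenhauer and P.~Vaz conjectured that the maximum over $\Sn_n$ is
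superexponential in $n$, and the current version of \cite{LTV} reports a proof
communicated by E.~O.~Hjelle. The family they propose has values
$(l+1)^{k-1}$ with $n=k+2l$, which are smaller than $n!$. For the leading
coefficients, see \cite{GLTV}.

Three of the ideas used below come from elsewhere. The positivity argument of
Lemma~\ref{pos} is that of J.~Stembridge \cite{Ste} and of B.~Rhoades and
M.~Skandera \cite{RS}. The recovery of the weights of a grid from its solid
minors is classical in total positivity \cite{FZ2}. The use of a fixed
multiplier to make positivity visible is in the spirit of P\'olya's theorem on
positive forms.

\section{Notation and recollections}

\subsection{Kazhdan--Lusztig polynomials}\label{KL}

Put $\pc_w=\sum_v\pP_{v,w}(1)\,v\in\Z[\Sn_n]$. We use the following facts; see
\cite{KL} for $p=0$, and \cite{JMW,JW} in general. One has $\pP_{w,w}(1)=1$,
and $\pP_{v,w}(1)=0$ unless $v\le w$. The basis $(\pc_w)$ has nonnegative
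structure constants. If $w$ is the longest element of a Young subgroup, then
$\pc_w$ is the sum of the elements of that subgroup. Finally
\[
\pP_{v^{-1},w^{-1}}(1)=\pP_{v,w}(1)\ge P_{v,w}(1).
\]
Lower bounds therefore need only be proved for $p=0$.

Let $d(w)=\sum_vP_{v,w}(1)=\dim IH^*(X_w)$. Positivity of the structure
constants gives
\begin{equation}\label{sub}
d(vw)\le d(v)\,d(w)\qquad\text{if }\ell(vw)=\ell(v)+\ell(w).
\end{equation}
One has $P_{v,w}(1)\le P_{e,w}(1)$. If $w_1,\dots,w_k$ are the patterns of $w$
on pairwise disjoint sets of positions, then by \cite{BB}
\begin{equation}\label{BB}
P_{e,w}(1)\ge P_{e,w_1}(1)\cdots P_{e,w_k}(1).
\end{equation}

\subsection{Dual bases}\label{dual}

Let $x=(x_{ij})$ be a rectangular matrix of indeterminates. We order monomials
lexicographically, with $x_{11}>x_{12}>\dots>x_{21}>\cdots$. The leading
monomial of a minor is then its diagonal.

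Let $\mu$ be a matrix of nonnegative integers with sum $n$. Cut $[1,n]$ into
consecutive intervals $I_i$ according to the row sums of $\mu$, and into
consecutive intervals $J_j$ according to its column sums. Let $w_\mu\in\Sn_n$
be the longest permutation sending $\mu_{ij}$ elements of $I_i$ into $J_j$ for
all $i,j$. It is decreasing on each $I_i$, and its inverse is decreasing on
each $J_j$. Define polynomials $\beta_\mu$ by
\begin{equation}\label{defb}
x^\nu=\sum_\mu P_{w_\nu,w_\mu}(1)\,\beta_\mu,
\end{equation}
where $\mu$ runs over the matrices with the same row and column sums as $\nu$.
The $\beta_\mu$ form the dual canonical basis of $\Z[x]$, specialized at $q=1$
\cite{Du,Bru,Ska}. They have the following properties.
\begin{itemize}
\item[(D1)] The leading monomial of $\beta_\mu$ is $x^\mu$, and every minor of
$x$ is one of the $\beta_\mu$.
\item[(D2)] The structure constants of the basis $(\beta_\mu)$ are nonnegative
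integers \cite[14.4.13]{Lus}.
\item[(D3)] Each $\beta_\mu$ is nonnegative on the real matrices all of whose
minors are nonnegative \cite{RS,Ska}.
\end{itemize}

In characteristic $p$ we need only the multilinear part. For $x$ square of
size $n$ and $v\in\Sn_n$, put $x^v=\prod_ix_{i,v(i)}$, and define
$\pb_w\in\Z[x]$ by
\begin{equation}\label{defpb}
x^v=\sum_w\pP_{v,w}(1)\,\pb_w,\qquad\text{that is,}\qquad
\sum_vx^v\,v=\sum_w\pb_w\;\pc_w .
\end{equation}
The leading monomial of $\pb_w$ is $x^w$.

\subsection{Planar networks}

A \emph{network} is a finite acyclic directed graph drawn without crossings in
a disc, with its sources and its sinks on two disjoint arcs of the boundary.
Sources are numbered counterclockwise and sinks clockwise. Each edge carries
its own indeterminate. A \emph{path} goes from a source to a sink, and its
weight $\wt$ is the product of the indeterminates on its edges. Let $g_{ij}$ be
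the sum of the weights of the paths from source $i$ to sink $j$. By
Lindstr\"om's lemma, a minor of $g=(g_{ij})$ is the sum of the weights of the
families of vertex-disjoint paths joining its sources to its sinks, in order.

We shall use the fact that \emph{the ideal $\{f\in\Q[x]\mid f(g)=0\}$ is
generated by the minors it contains}. Indeed, when the weights run over the
positive reals, $g$ runs over a cell of a totally nonnegative Grassmannian
\cite[Cor.~16.5]{Pos}. The Zariski closure of this cell is a positroid variety,
and its ideal is generated by Pl\"ucker coordinates \cite[Thm.~5.15]{KLS}.

We say that $\mu$ \emph{survives} in the network if $\beta_\mu(g)\ne0$.

\begin{lem}\label{survive}
$($a$)$ The $\beta_\mu(g)$, for $\mu$ surviving, are linearly independent.\\
$($b$)$ Suppose that $\mu$ survives and has nonzero entries at
$(i_1,j_1),\dots,(i_k,j_k)$, where $i_1<\dots<i_k$ and $j_1<\dots<j_k$. Then
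the minor of $g$ on these rows and columns is not zero.
\end{lem}

\begin{proof}
Let $M$ be a minor with $M(g)=0$, and let $x^\nu$ be a monomial. By
\eqref{defb}, (D1) and (D2), the product $Mx^\nu$ is a nonnegative combination
of the $\beta_\mu$. By (D3), each $\beta_\mu$ that occurs vanishes at $g$ for
all positive weights, hence identically. So the ideal of $g$ is spanned by the
$\beta_\mu$ that do not survive, which gives (a). If $x^\mu$ is divisible by
the diagonal of $M$, then it is the leading monomial of some $Mx^\nu$, and
$\beta_\mu$ occurs in this product. This gives (b).
\end{proof}

\section{Staircases and rank conditions}

In this section we prove the upper bounds. For $w\in\Sn_n$ and
$(i,j)\in[0,n]^2$, consider the two quadrants of the graph of $w$
\begin{align*}
NW_w(i,j)&=\{(k,w(k))\mid k\le i,\ w(k)>j\},\\
SE_w(i,j)&=\{(k,w(k))\mid k>i,\ w(k)\le j\}.
\end{align*}
A \emph{chain} is a sequence of points increasing in both coordinates.

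\begin{defn}
Let $a,b\ge0$. The point $(i,j)$ is \emph{good} if every chain of $NW_w(i,j)$
has at most $a$ points and every chain of $SE_w(i,j)$ has at most $b$ points. A
\emph{staircase of type $(a,b)$} for $w$ is a sequence of good points going
from $(0,0)$ to $(n,n)$ by steps $(1,0)$ and $(0,1)$.
\end{defn}

\begin{lem}\label{stair}
$($a$)$ If $w$ avoids the identity of $\Sn_{a+1}$, it has a staircase of type
$(a,0)$.\\
$($b$)$ If $w$ avoids $z_{a+1,b+1}$, where $a\ge0$ and $b\ge1$, it has a
staircase of type $(a,b)$.
\end{lem}

\begin{proof}
For (a), go through $(n,0)$. For (b), the point $(0,0)$ is good, and we show
that one can always take a step from a good point $(i,j)\ne(n,n)$. This is
clear if $i=n$ or $j=n$. Otherwise, suppose that neither $(i+1,j)$ nor
$(i,j+1)$ is good. Then $NW_w(i+1,j)$ contains a chain $\Gamma$ of $a+1$ points
ending at abscissa $i+1$, and $SE_w(i,j+1)$ contains a chain $\Gamma'$ of $b+1$
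points ending at ordinate $j+1$. As $b\ge1$, the last point of $\Gamma'$ has
abscissa greater than $i+1$, so it is not in $\Gamma$. Hence all ordinates in
$\Gamma$ exceed $j+1$. In particular the point of abscissa $i+1$ is not in
$\Gamma'$. Thus $\Gamma\cup\Gamma'$ is an occurrence of $z_{a+1,b+1}$, a
contradiction.
\end{proof}

An \emph{elementary matrix} is a matrix $1+tE_{i,i\pm1}$.

\begin{lem}\label{pos}
Let $G$ be a product of elementary matrices with indeterminate parameters, and
let $g$ be an $n\times n$ submatrix of $G$. Then $\pb_w(g)$ is a polynomial in
the parameters with nonnegative integer coefficients.
\end{lem}

\begin{proof}
Integrality is clear. Put $X(g)=\sum_vg^v\,v$. By \eqref{defpb} we must show
that $X(g)$ has nonnegative coefficients in the basis $(\pc_w)$. We allow the
rows and columns of $g$ to be chosen along weakly increasing sequences, and
argue by induction on the number of factors. If $G=1$, then $X(g)$ is zero or
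the sum of a Young subgroup.

Let $G=(1+tE_{i,i+1})G'$, and suppose that row $i$ of $G$ occupies an interval
$I$ of $k$ rows of $g$. Let $g_l$ be the corresponding matrix for $G'$, in
which the last $l$ of these rows are taken from row $i+1$ instead. By
multilinearity,
\[
X(g)=\sum_{l=0}^k\binom kl\,t^l\,X(g_l)\cdot\frac1{k!}\sum_{u\in\Sn_I}u ,
\]
and we conclude by \S\ref{KL}. For $E_{i,i-1}$, use the first $l$ rows.
\end{proof}

In size $N$, let $\mathcal E$ be the set of products of matrices
$1+tE_{i,i+1}$, with independent complex parameters, where $i$ runs through the
word $1,2,\dots,N-1,\dots,2,1$.

\begin{lem}\label{factor}
Let $2a\le N$. Let $U$ be an upper unitriangular matrix such that, for each
$k$, the block on rows $\le k$ and columns $>k$ has rank at most $a$. Then $U$
lies in the Zariski closure of the set of products of $a$ elements of
$\mathcal E$.
\end{lem}

\begin{proof}
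Let $B^-$ be the group of lower triangular matrices, and let $U\in B^-yB^-$.
The permutation matrix $y$ satisfies the same rank conditions as $U$. Hence,
for $i\le j$, it has at most $\min(a,i,N-j)$ ones in the block on rows $\le i$
and columns $>j$. The same holds for the transposed block, since the two
off-diagonal blocks at $k$ contain equally many ones. These bounds are attained
by the product of transpositions
\[
v=(1,N)(2,N-1)\cdots(a,N+1-a).
\]
So $y\le v$, by the rank criterion for the Bruhat order.

Each factor of $v$ is the product of a subword of
$s_1\cdots s_{N-1}\cdots s_1$. The $a$-th power of this word therefore contains
a reduced word of $y$. The products of elementary matrices along a reduced word
of $y$ are dense in the set of upper unitriangular matrices of $B^-yB^-$
\cite[Thm.~1.2]{FZ}. It remains to set the other parameters equal to zero.
\end{proof}

\begin{thm}\label{upper}
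If $w\in\Sn_n$ has a staircase of type $(a,b)$ with $a+b\ge1$, then for all $v$
and all $p$,
\[
\pP_{v,w}(1)\le2^n\,(4n)^{(a+b-1)n}.
\]
\end{thm}

\begin{proof}
We may assume $a,b\le n$. Let $Y$ be the variety of $n\times n$ matrices such
that, for each point $(i,j)$ of the staircase, the block on rows $\le i$ and
columns $>j$ has rank at most $a$, and the block on rows $>i$ and columns
$\le j$ has rank at most $b$. The two families of conditions involve disjoint
sets of variables. After reversing the columns, respectively the rows, each
family defines a one-sided ladder determinantal variety, which is a matrix
Schubert variety. By \cite[Thms.~A and B]{KM}, the minors expressing these
conditions generate the ideal of $Y$ and form a Gr\"obner basis of it. Here the
antidiagonal order of \cite{KM} has become our diagonal order.

Since the points of the staircase are good, $x^w$ is not divisible by the
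diagonal of any of these minors. As $x^w$ is the leading monomial of $\pb_w$,
there is a matrix $g_0\in Y$ with $\pb_w(g_0)\ne0$.

Number the steps of the staircase from $1$ to $N=2n$. Let $S$ be the set of
horizontal steps and $T$ the set of vertical steps. Let $G_0$ be the
$N\times N$ matrix with submatrix $g_0$ on $S\times T$, with generic diagonal,
and with zeros elsewhere. For each $k$, its block on rows $\le k$ and columns
$>k$ has rank at most $a$, and the opposite block has rank at most $b$. Write
$G_0=U^-U^+D$, with $U^-$ and $U^+$ lower and upper unitriangular and $D$
diagonal and invertible. Block multiplication shows that $U^+$ inherits the
first rank condition and $U^-$ the second.

The polynomial $\pb_w$ is linear in each column, so it does not vanish on the
$S\times T$ submatrix of $U^-U^+$. Let $G$ be a product of $b$ transposes of
elements of $\mathcal E$ followed by $a$ elements of $\mathcal E$, with
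indeterminate parameters, and let $g$ be its $S\times T$ submatrix. By
Lemma~\ref{factor}, $\pb_w(g)\ne0$.

Now set all parameters equal to $1$. By Lemma~\ref{pos}, $\pb_w(g)\ge1$, and
$\pb_{y}(g)\ge0$ for all $y$. So \eqref{defpb} gives $\pP_{v,w}(1)\le g^v$. The
element of $\mathcal E$ with parameters $1$ is the triangular matrix of ones
times a bidiagonal matrix of zeros and ones, so its entries are at most $2$.
The entries of $G$ are then at most $2^{a+b}N^{a+b-1}=2(4n)^{a+b-1}$.
\end{proof}

\section{Amplifiers and networks of types I and II}

\subsection{Amplifiers}

Fix a network with $N$ sinks. A \emph{product of minors} means a product of
nonzero minors of its matrix $g$, and its degree is the sum of their sizes.

\begin{defn}
An \emph{amplifier of length $L$} consists of a sequence of sources
$i_1,\dots,i_L$, a nonempty set $\mathcal F$ of sequences of paths
$(\gamma_1,\dots,\gamma_L)$ with $\gamma_l$ starting at $i_l$, and two products
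of minors $h$ and $\Delta$, such that for each
$(\gamma_1,\dots,\gamma_L)\in\mathcal F$:
\begin{itemize}
\item[(A1)] $\wt(\gamma_1)\cdots\wt(\gamma_L)=\Delta$;
\item[(A2)] for $0\le l<L$ and every path $\gamma$, the monomial
$h\,\wt(\gamma_1)\cdots\wt(\gamma_l)\,\wt(\gamma)$ is a product of minors.
\end{itemize}
\end{defn}

\begin{thm}\label{amplify}
Given an amplifier and an integer $s\ge1$, there is a surviving $\mu$, with sum
$n=\deg h+sL$, such that
\[
P_{e,w_\mu}(1)\ge\big(|\mathcal F|\,/\,N^{L}\big)^s .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{survive}, the $\beta_\mu(g)$ with $\mu$ surviving form a basis of
the ring $\Q[g]$. Write $f\succeq f'$ if $f-f'$ has nonnegative coordinates in
this basis. By (D1) and (D2), products of minors are $\succeq0$, and the
relation $\succeq$ is preserved under multiplication by an element $\succeq0$.

Let $u_l=\sum_jg_{i_lj}$. This is the sum of the weights of all paths starting
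at $i_l$. Let $\mathcal F_l$ be the set of initial segments of length $l$ of
elements of $\mathcal F$. We claim that
\[
h\,u_1\cdots u_l\ \succeq\sum_{(\gamma_1,\dots,\gamma_l)\in\mathcal F_l}
h\,\wt(\gamma_1)\cdots\wt(\gamma_l).
\]
This is trivial for $l=0$. If it holds for $l<L$, multiply both sides by
$u_{l+1}\succeq0$. By (A2), every term of the expanded right-hand side is a
product of minors, hence is $\succeq0$. We may therefore discard the terms that
are not indexed by $\mathcal F_{l+1}$. This proves the claim.

Put $u=u_1\cdots u_L$. By (A1), the claim for $l=L$ reads
$hu\succeq|\mathcal F|\,h\Delta$. The factor $h$ appears on both sides, so we
can iterate:
\[
h\,u^s\succeq|\mathcal F|^s\,h\,\Delta^s .
\]
The element $h\Delta^s$ is nonzero and has nonnegative integer coordinates. So
some surviving $\beta_\mu(g)$ has coefficient at least $|\mathcal F|^s$ in
$hu^s$.

On the other hand, by \eqref{defb} the diagonal of a minor is $\succeq$ that
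minor. Hence $hu^s$ is bounded above, for $\succeq$, by a sum of $N^{sL}$
monomials of degree $n$ in the $g_{ij}$. By \eqref{defb} again, the coefficient
of $\beta_\mu(g)$ in each of them is at most $P_{e,w_\mu}(1)$, and it is zero
unless $\mu$ has sum $n$.
\end{proof}

\subsection{Networks of types I and II}\label{networks}

Our networks are unions of directed lines, with a vertex wherever two lines
meet.

\begin{defn}
Let $a\ge0$ and $b,K\ge1$. The network $\mathrm I(a,b,K)$ consists of the
following lines.
\begin{itemize}
\item For $1\le j\le a$, the line $A_j$ goes from the left boundary to the
right boundary at height $a+b+1-j$.
\item For $1\le j\le b$, the line $B_j$ starts from the right boundary at
height $j$, goes left to abscissa $j-2b$, and then goes up to the top.
\item For $1\le t\le K$, the line $C_t$ goes from the bottom to the top at
abscissa $t$.
\item For $1-b\le t\le0$, the line $C_t$ goes up from the bottom at abscissa
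$t$ and stops on $B_{t+b}$. We call these lines the \emph{stubs}.
\end{itemize}
In order, the sources are those of $A_1,\dots,A_a$, $C_{1-b},\dots,C_K$,
$B_1,\dots,B_b$, and the sinks are those of $B_1,\dots,B_b$, $C_1,\dots,C_K$,
$A_1,\dots,A_a$.
\end{defn}

Here is $\mathrm I(2,2,3)$.
\begin{center}
\begin{tikzpicture}[scale=0.75,>=stealth]
\draw[->] (-4,4) node[left]{$A_1$} -- (4.2,4);
\draw[->] (-4,3) node[left]{$A_2$} -- (4.2,3);
\draw[->] (4.2,1) node[right]{$B_1$} -- (-3,1) -- (-3,5);
\draw[->] (4.2,2) node[right]{$B_2$} -- (-2,2) -- (-2,5);
\draw[->] (-1,0) node[below]{$C_{-1}$} -- (-1,1);
\draw[->] (0,0) node[below]{$C_{0}$} -- (0,2);
\foreach \t in {1,2,3} \draw[->] (\t,0) node[below]{$C_{\t}$} -- (\t,5);
\end{tikzpicture}
\end{center}

\begin{defn}
Let $k,K\ge1$. The network $\mathrm{II}(k,K)$ has $k$ horizontal lines
$A_1,\dots,A_k$, numbered from the top, going from the left boundary to the
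right boundary. Its left half contains $K$ consecutive groups of $k$ vertical
\emph{entries}. The $i$-th entry of a group, counted from the left, goes up
from a source at the bottom and stops on $A_i$. Its right half contains $K$
consecutive groups of $k$ vertical \emph{exits}. The $i$-th exit of a group
starts on $A_i$ and goes up to a sink at the top.
\end{defn}

\begin{lem}\label{avoid}
$($a$)$ If $\mu$ survives in $\mathrm{II}(k,K)$, then $w_\mu$ avoids the
identity of $\Sn_{k+1}$.\\
$($b$)$ If $\mu$ survives in $\mathrm I(a,b,K)$, then $w_\mu$ avoids
$z_{a+1,b+1}$.
\end{lem}

\begin{proof}
A chain in the graph of $w_\mu$ meets each $I_i$ and each $J_j$ at most once.
By Lemma~\ref{survive}(b), it gives a family of vertex-disjoint paths between
the corresponding sources and sinks. In type II, only $k$ edges cross the
middle of the network, which proves (a).

In type I, an occurrence of $z_{a+1,b+1}$ would give a source $i$ and a sink
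$j$, together with $a+1$ disjoint paths from sources $\le i$ to sinks $\ge j$,
and $b+1$ disjoint paths from sources $\ge i$ to sinks $\le j$. Give level $t$
to the source and the sink of $C_t$, for $1\le t\le K$. Give level $0$ to the
earlier sources and sinks, and level $K+1$ to the later ones. Let $t,t'$ be the
levels of $i,j$.

If $t<t'$, each path of the first family crosses the abscissa $t+\frac12$
towards the right. Only $a$ edges do so, a contradiction. Suppose $t\ge t'$.
There are only $b$ sinks of level $0$ and $b$ sources of level $K+1$, so
$1\le t'\le t\le K$. Each path of the second family then passes through one of
the $b$ vertices where $C_t$ meets $B_1,\dots,B_b$, again a contradiction.
\end{proof}

\section{Growth of Kazhdan--Lusztig polynomials}

We need the following two propositions, in which $f\ge1$ is an arbitrary
integer.

\begin{prop}\label{propI}
The network $\mathrm I(a,b,K)$, which has $N=K+a+b$ sinks, has an amplifier
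with
\[
L=K+b+(a+b)f,\qquad|\mathcal F|=(f+1)^{(a+b)K},\qquad
\deg h\le6(a+b)^2(K+b).
\]
\end{prop}

\begin{prop}\label{propII}
The network $\mathrm{II}(k,K)$, which has $N=k(K+1)$ sinks, has an amplifier
with
\[
L=k(K+f),\qquad|\mathcal F|\ge f^{\,k^2K},\qquad\deg h\le8k^3K+kL.
\]
\end{prop}

Their proofs are given in section~5. We first draw the consequences.

\begin{thm}\label{zm}
There is a constant $c>0$ such that, for $m$ large,
\[
P_{e,z_m}(1)\ge\exp\big(c\,m^{4/3}/\log^2m\big).
\]
\end{thm}

\begin{proof}
Let $\psi(n)$ be the maximum of $\log d(w)$ on $\Sn_n$. It is nondecreasing in
$n$. Apply Theorem~\ref{amplify} and Proposition~\ref{propI} with $a=b=K$,
$f=1$ and $s=K^2$. We obtain a permutation $w$ of at most $52K^3$ letters with
\[
P_{e,w}(1)\ge\big(2^{2K^2}/(3K)^{4K}\big)^{K^2}\ge2^{K^4}
\]
for $K$ large. Hence $\psi(n)\ge c_1n^{4/3}$ for $n$ large, with $c_1>0$.

We now factor an arbitrary permutation into rotations, as in merge sort. Let
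$m$ be a power of $2$. Let $\sigma(m)$ be the maximum of $\log d$ on the
elements of $\Sn_m$ with at most one descent, and let $\varrho(m)$ be its
maximum on the $z_{i,j}$ with $i+j\le m$.

Every $w\in\Sn_m$ is a product $y\,(w_1\times w_2)$ in which lengths add, with
$w_1,w_2\in\Sn_{m/2}$ and $y$ having at most one descent. Next, let $y$ be
increasing on two consecutive intervals $I,J$ covering $[1,m]$. Split them into
$I_1,I_2$ and $J_1,J_2$, where $I_1\cup J_1=y^{-1}([1,m/2])$. Then
$y=(y_1\times y_2)\,z$, where $z$ exchanges the adjacent intervals $I_2$ and
$J_1$, and $y_1,y_2\in\Sn_{m/2}$ have at most one descent. Lengths add here
too. By \eqref{sub},
\[
\psi(m)\le\sigma(m)+2\psi(m/2),\qquad\sigma(m)\le\varrho(m)+2\sigma(m/2),
\]
and therefore
\[
\psi(m)\le\sum_{0\le l<\log_2m}(l+1)\,2^l\varrho(m/2^l).
\]

Put $m'=m/2^l$. Each $z_{i,j}$ with $i+j\le m'$ is a pattern of $z_{m'}$, and
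$z_m$ contains $2^l$ disjoint occurrences of $z_{m'}$. By \eqref{BB},
\[
2^l\varrho(m')\le2^l\big(\log m'!+\log P_{e,z_{m'}}(1)\big)
\le m\log m+\log P_{e,z_m}(1).
\]
Thus $c_1m^{4/3}\le(\log_2m)^2\big(m\log m+\log P_{e,z_m}(1)\big)$. This proves
the theorem for powers of $2$, and the general case follows from \eqref{BB}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Every pattern of a rotation is a rotation. If $\pi$ is not a rotation, it is
therefore avoided by $z_{\lfloor n/2\rfloor,\lceil n/2\rceil}$, and (c) follows
from Theorem~\ref{zm} and \eqref{BB}.

In case (a), put $k=r-1$. In case (b), write $\pi=z_{a+1,b+1}$ and put
$k=a+b=r-2$. Replacing $\pi$ by its inverse if necessary, we may assume
$b\ge1$. In both cases we must show that
\[
\log\pM_\pi(n)=(k-1+o(1))\,n\log n.
\]
The upper bound is given by Lemma~\ref{stair} and Theorem~\ref{upper}.

For the lower bound, use $\mathrm{II}(k,K)$ in case (a) and $\mathrm I(a,b,K)$
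in case (b). Let $K\to\infty$, with $f=\lfloor K/\log K\rfloor$ and
$s=\lfloor\log K\rfloor$. By Propositions~\ref{propI} and \ref{propII}, the
ratio $L/K$ tends to a positive constant, and
\[
\log|\mathcal F|\ge(k-o(1))\,L\log K,\qquad N=O(K),\qquad\deg h=O(K).
\]
Put $n_K=\deg h+sL$. Then $n_K\sim sL$ and $\log n_K\sim\log K$.
Theorem~\ref{amplify} and Lemma~\ref{avoid} provide $w\in\Sn_{n_K}$ avoiding
$\pi$ with
\[
\log P_{e,w}(1)\ge s\big(\log|\mathcal F|-L\log N\big)
\ge(k-1-o(1))\,n_K\log n_K .
\]
Finally, $n_{K+1}/n_K\to1$, and ${}^0\!M_\pi(n)$ is nondecreasing in $n$. The
latter follows from \eqref{BB}, since inserting the letter $n+1$ at the
beginning of $w$ in case (a), or at its end in case (b), preserves the
avoidance of $\pi$. So the lower bound holds for all $n$.
\end{proof}

\begin{proof}[Proof of the Corollary]
If a class omits $z_m$, then all its elements avoid $z_{m+1}$, and it is
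polynomially bounded by Lemma~\ref{stair} and Theorem~\ref{upper}. If it
contains all the $z_m$, it is not, by Theorem~\ref{zm}.
\end{proof}

\begin{rem}\label{generic}
The permutation $z_m$ has no decreasing subsequence of length $3$. Among the
configurations that index the components of the singular locus in the main
theorem of \cite{Cor}, only the configurations II with $r=s=t=0$, in the
notation of that paper, have no such subsequence. Every generic singularity of
$X_{z_m}$ is therefore the cone of $2\times2$ matrices of rank at most $1$,
with Kazhdan--Lusztig polynomial $1+q$. Nevertheless, by Theorem~\ref{zm} and
the decomposition theorem, every resolution of $X_{z_m}$ has a fibre whose
Betti numbers add up to at least $\exp(c\,m^{4/3}/\log^2m)$.
\end{rem}

\section{Proof of Propositions \ref{propI} and \ref{propII}}

For a line $\Lambda$, let $[\Lambda]$ be the product of the weights of its
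edges. For a vertex $v$ on it, let $[\Lambda]_v$ be the product over the edges
before $v$. Suppose that a path follows the lines $\Lambda_0,\dots,\Lambda_r$
and changes line at $v_1,\dots,v_r$. We say that it \emph{turns} at these
vertices. Its weight is
\begin{equation}\label{turn}
[\Lambda_r]\,\prod_{i=1}^r\frac{[\Lambda_{i-1}]_{v_i}}{[\Lambda_i]_{v_i}} .
\end{equation}
In each network we express this weight in terms of minors that are computed by
a single family of paths.

\subsection{The network of type I}

\subsubsection*{Minors that are monomials}

Call a vertex \emph{upper} if it lies on some $A_j$, and \emph{lower}
otherwise. Paths never go down. They move left only along the $B_j$, and right
only along the $A_j$. It follows that $A_j$ and $B_j$ are the only paths
joining their own ends. So $[A_j]$ and $[B_j]$ are entries of $g$.

An upper vertex $v$ lies on some $A_j$ and on a line $V$ among
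$B_1,\dots,B_b$, $C_1,\dots,C_K$. Its \emph{hook} is the path that follows
$A_j$ up to $v$ and then follows $V$. Let $v^-$ be the intersection of
$A_{j-1}$ with the line preceding $V$ in this list, if both exist.

A lower vertex $v$ lies on some $C_t$ and some $B_j$. Its hook follows $C_t$ up
to $v$ and then follows $B_j$. If $j>1$, let $v^-=C_{t-1}\cap B_{j-1}$. The
lengths of the stubs were chosen so that this vertex exists.

Let $\eta_v$ be the weight of the hook of $v$, and put
\[
D_v=\eta_v\,\eta_{v^-}\,\eta_{v^{--}}\cdots,
\]
the product being continued as long as possible. These hooks are
vertex-disjoint, and no other vertex-disjoint family has the same sources and
sinks. Indeed, the innermost hook is the only path between its ends, and each
of the following hooks is the only path between its ends that avoids the
previous ones. So $D_v$ is a minor, of size at most $a+b$.

For $0\le t\le K$, let $v_t=C_t\cap B_b$. The hooks defining $D_{v_t}$ occupy
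all the lower vertices of $C_t$. If $t<K$, a path from the source of $C_{t+1}$
that avoids them cannot move left, so it can reach the sink of $C_{t+1}$ only
by following $C_{t+1}$. Hence, for $1\le t\le K$, the monomial
$E_t=D_{v_{t-1}}[C_t]$ is a minor. Repeating the argument column by column
shows that
\[
E=D_{v_0}\,[C_1]\cdots[C_K]
\]
is a minor as well. With $D_{v^-}=1$ when $v^-$ is undefined, we have
\begin{equation}\label{ratios}
\eta_v=D_v/D_{v^-},\qquad[C_t]=E_t/D_{v_{t-1}}\quad(1\le t\le K).
\end{equation}
A given $D_v$ occurs in at most three of these formulas.

\subsubsection*{The weight of a path}

In \eqref{turn}, a turn at $v$ contributes the following factor:
\[
\begin{array}{llll}
v\text{ upper:}& A_j\to V:\ \ \eta_v/[V],&\quad& V\to A_j:\ \ [V]/\eta_v;\\[2pt]
v\text{ lower:}& C_t\to B_j:\ \ \eta_v/[B_j],&& B_j\to C_t:\ \ [B_j]/\eta_v .
\end{array}
\]
Each factor $1/[V]$ or $1/[B_j]$ is cancelled when the path leaves that line,
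or by the factor $[\Lambda_r]$ if it ends on it. So the weight of a path is the
product of
\begin{itemize}
\item one factor $\eta_v^{\pm1}$ for each turn, the sign depending on the
direction of the turn;
\item the factor $[C_t]$, if the path uses the edge of $C_t$ leaving $v_t$,
where $1\le t\le K$;
\item some of the entries $[A_j]$ and $[B_j]$.
\end{itemize}

\subsubsection*{The amplifier}

Take as sequence of sources, in any fixed order, the source of each $A_j$ and
of each $B_j$ repeated $f$ times, and the source of each $C_t$, stubs included,
once. Then $L=K+b+(a+b)f$. Let $\mathcal F$ be the set of sequences of paths
from these sources such that
\begin{itemize}
\item a path starting on a stub follows it to its end and then follows the line
$B_j$ on which it stops;
\item the other paths turn only at vertices of $C_1,\dots,C_K$;
\item each edge of $C_1,\dots,C_K$ is used exactly once.
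\end{itemize}
Go through the vertices of $C_1,\dots,C_K$ in an order compatible with the
orientation. At each of them $f+1$ paths arrive, and we may choose freely the
one that leaves upwards. Hence $|\mathcal F|=(f+1)^{(a+b)K}$. The number of
times an edge is used does not depend on these choices, so (A1) holds with
\[
\Delta=E\,\prod_j[A_j]^f\prod_j[B_j]^f .
\]

In an element of $\mathcal F$, at most one path turns at a given vertex in a
given direction, and only one path uses a given edge of $C_t$. So in a product
$\wt(\gamma_1)\cdots\wt(\gamma_l)\wt(\gamma)$ as in (A2), each $\eta_v$ has
exponent between $-2$ and $2$, and each $[C_t]$ has exponent between $0$ and
$2$. After substituting \eqref{ratios}, each $D_v$ has exponent at least $-6$,
and the other minors have nonnegative exponents. Thus (A2) holds with
$h=\prod_vD_v^6$. There are at most $(a+b)(K+b)$ vertices, which gives the
bound on $\deg h$. This proves Proposition~\ref{propI}.\qed

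\subsection{The network of type II}

As before, each $[A_j]$ is an entry of $g$. Let $v$ be a vertex on $A_j$.

If $v$ lies on an entry, its hook follows that entry up to $v$ and then follows
$A_j$. For $j<k$, let $v^-$ be the intersection of $A_{j+1}$ with the next
entry to the right.

If $v$ lies on an exit, its hook follows $A_j$ up to $v$ and then follows that
exit. For $j>1$, let $v^-$ be the intersection of $A_{j-1}$ with the next exit
to the left.

In both cases $v^-$ exists and belongs to the same group as $v$. Define
$\eta_v$ and $D_v$ as above. Again the hooks are forced one after another,
starting from the innermost. So $D_v$ is a minor of size at most $k$, and
$\eta_v=D_v/D_{v^-}$.

For $1\le t\le K$, consider the $k$ paths that come in by the $i$-th entry of
the $t$-th group, follow $A_i$, and go out by the $i$-th exit of the $t$-th
group, for $i=1,\dots,k$. Call them the \emph{straight paths}. They form the
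only vertex-disjoint family between these two groups, because such a family
must occupy all $k$ horizontal lines between them. The product $E_t$ of their
weights is therefore a minor.

Let $\gamma$ be a path, crossing the middle of the network along $A_j$.
Complete its left half and its right half along $A_j$, to obtain two paths
$\gamma'$ and $\gamma''$. Then
\[
\wt(\gamma)=\wt(\gamma')\,\wt(\gamma'')\,/\,[A_j].
\]
By \eqref{turn}, a turn of $\gamma'$ at $v$ contributes $\eta_v/[A_i]$ if it is
onto $A_i$, and $[A_i]/\eta_v$ if it is off $A_i$. So $\wt(\gamma')$ is the
product of one factor $\eta_v^{\pm1}$ for each turn, and of $[A_i]$ if
$\gamma'$ starts on $A_i$. Reversing the orientation gives the corresponding
statement for $\gamma''$.

Consider the sequence made of $f$ copies of each $A_j$ and of all the straight
paths. Its length is $L=k(K+f)$. Let $\mathcal F$ be the set of sequences of
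paths that have the same sources and use each edge the same number of times.
Then (A1) holds with $\Delta=\prod_tE_t\prod_j[A_j]^f$. At each vertex from
which a vertical edge leaves, at least $f$ paths arrive, and we may choose
freely the one that takes this edge. There are
$K\binom k2+K\binom{k+1}2=k^2K$ such vertices, so
$|\mathcal F|\ge f^{k^2K}$.

Each vertical edge is used once. So in a product as in (A2), each $\eta_v$ has
exponent between $-2$ and $2$, and each $[A_j]$ has exponent at least $-L$.
Thus (A2) holds with
\[
h=\prod_vD_v^4\ \prod_j[A_j]^L .
\]
There are $k(k+1)K$ vertices, so $\deg h\le8k^3K+kL$. This proves
Proposition~\ref{propII}.\qed

\end{document}
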